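\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{\bf The primitive ideals of\\ the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
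\maketitle

\begin{abstract}
We classify the irreducible modules of the $q$-Onsager algebra $\OO_q$, of arbitrary dimension, up to annihilator. The ground field is $\C$ and $q$ is not a root of unity. We show that the nonzero primitive ideals of $\OO_q$ are in bijection with the sequences $(P,\Delta,c_+,c_-)$ such that $P,\Delta$ are coprime monic polynomials, $\Delta$ has positive even degree, and $c_\pm^2=\Delta(\pm2)$. The corresponding quotient of $\OO_q$ is a full matrix algebra over a Noetherian domain $\DD$ that depends only on $\Delta,c_+,c_-$. For $\deg\Delta=2$ this domain is $\C$, and for $\deg\Delta=4$ it satisfies the Askey--Wilson relations. It follows that every irreducible $\OO_q$-module is either faithful, or the tensor product of some finite-dimensional evaluation modules and a faithful irreducible $\DD$-module. We also find all inclusions among the primitive ideals.
\end{abstract}

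\section{Introduction}

The $q$-Onsager algebra $\OO=\OO_q$ \cite{bas1,TwoRel} is defined by generators $A,B$ and the $q$-Dolan/Grady relations
\begin{align*}
A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3&=(q^2-q^{-2})^2(BA-AB),\\
B^3A-[3]_qB^2AB+[3]_qBAB^2-AB^3&=(q^2-q^{-2})^2(AB-BA),
\end{align*}
where $[3]_q=q^2+1+q^{-2}$. Its modules arise in the study of tridiagonal pairs \cite{qRacah,ITaug}, boundary integrable models \cite{BK05}, and quantum symmetric pairs \cite{kolb}. In \cite{pospart} Terwilliger embedded $\OO$ in an algebra $\square_q$, and used this to explain why the known homomorphisms from $\OO$ to the loop algebra $U=U_q(L(\mathfrak{sl}_2))$ are injective. These homomorphisms are the main source of $\OO$-modules. By a theorem of Ito and Terwilliger \cite{ITaug}, each finite-dimensional irreducible $\OO$-module on which $A,B$ are diagonalizable comes from a tensor product of evaluation modules for $U$.

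\medskip
\noindent Many $\OO$-modules of interest have infinite dimension; an example is the one spanned by the Askey--Wilson polynomials. Experience with enveloping algebras \cite{duflo} suggests that the right way to classify arbitrary irreducible modules is by their annihilators, that is, by the primitive ideals. In this paper we carry out that classification for $\OO$. We work over $\C$ and assume that $q$ is not a root of unity. Our results are as follows.
\begin{enumerate}
\item[(i)] The primitive ideals of $\OO$ are $0$ and some mutually distinct ideals $I(P,\Delta,c)$. Here $P,\Delta$ are coprime monic polynomials, $\deg\Delta=2N+2$ with $N\geq0$, and $c=(c_+,c_-)$ satisfies $c_\pm^2=\Delta(\pm2)$. Each $I(P,\Delta,c)$ is the annihilator of a tensor product of evaluation modules, $N$ of which are Verma modules.
\item[(ii)] The algebra $\OO/I(P,\Delta,c)$ is a full matrix algebra over a Noetherian domain $\DD(\Delta,c)$.
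\item[(iii)] An irreducible $\OO$-module that is not faithful factors as $V\otimes M_0$. Here $V$ is a finite-dimensional $U$-module given by $P$, and $M_0$ is a unique faithful irreducible $\DD(\Delta,c)$-module.
\item[(iv)] The inclusions among the ideals $I(P,\Delta,c)$ are generated by one explicit move.
\end{enumerate}
The finite-dimensional modules make up the case $N=0$. In that case $P$ plays the role of the Drinfel'd polynomial in \cite{ITaug}.

\medskip
\noindent We mention some related work. For the Onsager Lie algebra, quotients defined by linear recurrences were studied by Davies \cite{davies} and by Date and Roan \cite{DR}. Their $q$-analogs appear in \cite{BK05,BBnote,BGL}, and closely related algebras of difference operators appear in \cite{LWW}. Our algebras $\OO_\Delta$ below are versions of these quotients. Ideals in the enveloping algebra of a loop Lie algebra are studied by Biswal and Sierra \cite{BS} and by Petukhov and Sierra \cite{PS}. None of these papers treats the primitive ideals of $\OO$.

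\medskip
\noindent Our proof does not use highest weights. We first show that on an irreducible module that is not faithful, a certain $2\times2$ matrix $K(t)$ can be rescaled to a Laurent polynomial. Its quantum determinant is a polynomial $\Delta$. Next we tensor with evaluation modules, using Sklyanin's dressing of $K(t)$ \cite{skl}. Away from the roots of $\Delta$ this operation produces full matrix algebras (Section~\ref{sec:surj}). At a root of $\Delta$ it moves that root, in the manner of Jantzen's translation functors \cite{jantzen}. By moving the roots together we reduce to a case that can be settled with weight vectors.

\section{Preliminaries}

All vector spaces, algebras and unadorned tensor products are over $\C$. We fix a nonzero $q\in\C$ that is not a root of unity, and write
\[
\kappa=q-q^{-1},\qquad [2]=q+q^{-1},\qquad [X,Y]_q=qXY-q^{-1}YX,\qquad \br y=y+y^{-1}.
\]
The letter $\epsilon$ always denotes $\pm1$. We will use the identities
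\begin{align}
\br y-\br z&=(y-z)(1-y^{-1}z^{-1}),\label{eq:id1}\\
(\br{qt}-\br y)(\br{t/q}-\br y)&=(\br t-\br{qy})(\br t-\br{y/q}).\label{eq:id2}
\end{align}
A nonzero Laurent series in $x^{-1}$ has a degree and a leading coefficient, and it is {\it monic} if that coefficient is $1$. Rational functions of $x$ are expanded at $x=\infty$, and rational functions of $t$ at $t=0$. So the substitutions $x=\br{qt}$ and $x=\br{t/q}=\br{q/t}$ turn series in $x^{-1}$ into series in $t$. Since $\OO$ has countable dimension, every endomorphism of an irreducible $\OO$-module is a scalar.

\medskip
\noindent Let $U$ be the quotient of $U_q(\widehat{\mathfrak{sl}}_2)$ by the relation $k_0k_1=1$. We use the Chevalley generators $e_i^\pm,k_i^{\pm1}$ of \cite[Section~12]{pospart} and the coproduct
\[
e_i^+\mapsto e_i^+\otimes1+k_i\otimes e_i^+,\qquad e_i^-\mapsto e_i^-\otimes k_i^{-1}+1\otimes e_i^-,\qquad k_i\mapsto k_i\otimes k_i .
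\]
By \cite[Section~12]{pospart} there is an injective homomorphism $\OO\to U$ that sends $A,B$ to
\[
A^\circ=\kappa(e_0^+-q^{-1}e_0^-k_0),\qquad\qquad B^\circ=\kappa(q^{-1}e_1^-k_1-e_1^+).
\]
So the coproduct restricts to a homomorphism $\OO\to U\otimes\OO$ such that
\[
A\mapsto A^\circ\otimes1+k_0\otimes A,\qquad\qquad B\mapsto B^\circ\otimes1+k_1\otimes B .
\]
Thus for a $U$-module $V$ and an $\OO$-module $X$ we get an $\OO$-module $V\otimes X$. This operation is exact and associative.

\begin{definition}
Pick nonzero $m,\omega\in\C$. Consider the Verma module for $U_q(\mathfrak{sl}_2)$ generated by a vector $\eta$ with $e^-\eta=0$ and $k\eta=q\omega\eta$. It becomes a $U$-module by
\[
e_1^\pm=e^\pm,\qquad e_0^\pm=m^{\pm1}e^\mp,\qquad k_1=k_0^{-1}=k.
\]
If $\omega=q^{-d-1}$ with $d\ge0$, it has an irreducible quotient $W_d(m)$ of dimension $d+1$. By an {\it evaluation module} we mean a module $W$ of either kind. Its {\it lower end} is $m\omega$ and its {\it upper end} is $m/\omega$. Define
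\[
\Delta_W=(x-\br{m\omega})(x-\br{m/\omega}),\qquad\qquad c_\epsilon(W)=\epsilon\br\omega-\br m ,
\]
and note that $c_\epsilon(W)^2=\Delta_W(2\epsilon)$. The {\it sites} of $W$ are the eigenvalues of $mk$ on $W$. The {\it string} of $W=W_d(m)$ consists of the $d$ scalars $mq^{1-d},mq^{3-d},\ldots,mq^{d-1}$. Put $P_W=\prod_z(x-\br z)$, where $z$ runs through the string.
\end{definition}

\noindent Abbreviate $V_z=W_1(z)$, and take a basis in which $e^+,e^-$ are the matrix units $e_{12},e_{21}$. Then $A,B$ act on $V_z\otimes X=X\oplus X$ as
\[
A_z=\begin{pmatrix}q^{-1}A&-\kappa z^{-1}\\ \kappa z&qA\end{pmatrix},\qquad\qquad
B_z=\begin{pmatrix}qB&-\kappa\\ \kappa&q^{-1}B\end{pmatrix}.
\]

\begin{lemma}\label{lem:CP}
{\rm(See \cite[Section~4]{CP}, \cite{FR}.)} The following {\rm(i)--(iii)} hold.
\begin{enumerate}
\item[\rm(i)] For $d\ge1$ and $z=mq^{\pm(d+1)}$, the $U$-module $V_z\otimes W_d(m)$ has exactly two composition factors, namely $W_{d+1}(mq^{\pm1})$ and $W_{d-1}(mq^{\mp1})$.
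\item[\rm(ii)] The composition factors of $V_{z_1}\otimes\cdots\otimes V_{z_r}$ do not depend on the order of the $z_i$.
\item[\rm(iii)] A finite-dimensional irreducible $U$-module on which the eigenvalues of $k_1$ are among $q^{-r},q^{1-r},\ldots,q^r$ is a composition factor of a tensor product of at most $r$ modules $V_z$.
\end{enumerate}
\end{lemma}

\section{The main results}

\begin{definition}
A polynomial $\Delta\in\C[x]$ has {\it rank} $N\geq0$ if it is monic of degree $2N+2$. A {\it datum} is a triple $(P,\Delta,c)$ in which $\Delta$ is such a polynomial, $P$ is a monic polynomial coprime to $\Delta$, and $c=(c_+,c_-)\in\C^2$ satisfies $c_\epsilon^2=\Delta(2\epsilon)$. We multiply pairs $c$ componentwise.
\end{definition}

\noindent For $\alpha,\beta\in\C$ let $\C_{\alpha,\beta}$ be the one-dimensional $\OO$-module with $A=\alpha$ and $B=\beta$.

\begin{definition}
A {\it standard module} for $(\Delta,c)$ is an $\OO$-module $W^{(1)}\otimes\cdots\otimes W^{(N)}\otimes\C_{\alpha,\beta}$ such that the $W^{(i)}$ are Verma evaluation modules and
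\[
\Delta=(x^2+\alpha\beta x+\alpha^2+\beta^2-4)\prod_i\Delta_{W^{(i)}},\qquad c=(\alpha+\beta,\alpha-\beta)\prod_ic(W^{(i)}).
\]
\end{definition}

\noindent Standard modules exist for every $(\Delta,c)$. Indeed each monic quadratic has the form $\Delta_W$, and is determined by its values at $\pm2$.

\begin{definition}
Let $V=W^{(1)}\otimes\cdots\otimes W^{(n)}$, where $n\ge0$ and each $W^{(i)}$ is an evaluation module of finite dimension at least $2$. Put $P_V=\prod_iP_{W^{(i)}}$. We call $V$ {\it admissible for} $\Delta$ if each $P_{W^{(i)}}$ is coprime to $\Delta\prod_{j>i}\Delta_{W^{(j)}}$.
\end{definition}

\noindent For each monic $P$ coprime to $\Delta$ there is an admissible $V$ with $P_V=P$. To get one, take as last factor a module $W$ of largest dimension such that $P_W$ divides $P$. By maximality $\Delta_W$ is coprime to $P/P_W$, and we continue with $P/P_W$.

\begin{theorem}\label{thm:D}
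The annihilator $I(\Delta,c)$ of a standard module depends only on $(\Delta,c)$. The algebra $\DD(\Delta,c)=\OO/I(\Delta,c)$ is a Noetherian domain, and it has a faithful irreducible module.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $(P,\Delta,c)$ be a datum, and let $V$ be admissible for $\Delta$ with $P_V=P$.
\begin{enumerate}
\item[\rm(i)] The homomorphism $\OO\to\End(V)\otimes\DD(\Delta,c)$ is surjective. Its kernel $I(P,\Delta,c)$ does not depend on $V$.
\item[\rm(ii)] The map $(P,\Delta,c)\mapsto I(P,\Delta,c)$ is a bijection from the set of data to the set of nonzero primitive ideals of $\OO$. The zero ideal is also primitive.
\item[\rm(iii)] Up to isomorphism, $M_0\mapsto V\otimes M_0$ is a bijection from the faithful irreducible $\DD(\Delta,c)$-modules to the irreducible $\OO$-modules with annihilator $I(P,\Delta,c)$.
\end{enumerate}
\end{theorem}

\noindent For two data, write $(P,\Delta,c)\to(P',\Delta',c')$ if there is $W=W_d(m)$ with $d\geq0$ such that
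\[
P'=PP_W,\qquad\qquad\Delta=\Delta'\Delta_W,\qquad\qquad c=c'\,c(W).
\]

\begin{theorem}\label{thm:order}
We have $I(P,\Delta,c)\subseteq I(P',\Delta',c')$ if and only if a sequence of arrows, possibly empty, leads from $(P,\Delta,c)$ to $(P',\Delta',c')$. In particular, $I(P,\Delta,c)$ is maximal if and only if $\Delta$ has rank $0$ or has no divisor $(x-\br z)(x-\br{q^{2n}z})$ with $n\geq1$.
\end{theorem}

\noindent Theorem \ref{thm:D} is proved in Section \ref{sec:D}. Theorems \ref{thm:main} and \ref{thm:order} are proved in Section \ref{sec:proof}.

\begin{note}
We do not assume that $A,B$ are diagonalizable. Contrary to an assertion in \cite[Section~1.2]{ITaug}, diagonalizability can fail even for $N=0$. For example, $V_z\otimes\C_{2,0}$ is irreducible for general $z$, and $A$ acts on it as a Jordan block.
\end{note}

\section{Some generating functions for $\OO$}

\begin{proposition}\label{prop:alt}
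{\rm(See \cite{ace,ace2}.)} There exist series
\[
a=Ax^{-1}+\cdots,\qquad b=Bx^{-1}+\cdots,\qquad g=1+\sum_{n\ge1}g_nx^{-n},\qquad h=1+\cdots
\]
in $\OO[[x^{-1}]]$ with the following properties. For each of $a,b,g$ the coefficients mutually commute. Putting $u=xa-[2]b$ and $v=xb-[2]a$, we have
\begin{gather}
[g,A]_q=[A,h]_q=\kappa u,\qquad\qquad[B,g]_q=[h,B]_q=\kappa v,\label{eq:R1}\\
[A,v]=[u,B]=\kappa x(h-g),\qquad[A,u]=[v,B]=-\kappa[2](h-g),\label{eq:R2}\\
[A,b]=\kappa(h-g),\qquad[g,A]=[g_1,a],\qquad[g,B]=[g_1,b].\label{eq:R3}
\end{gather}
Putting $p(t)=qa(\br{qt})-q^{-1}t^{-1}b(\br{qt})$, we have
\begin{equation}\label{eq:det}
h(\br{t/q})\,g(\br{qt})-p(t^{-1})p(t)=1 .
\end{equation}
\end{proposition}

\noindent These are the generating functions for the alternating generators of $\OO$. In the notation of \cite{ace2}, with $s=[2]/x$,
\[
a=x^{-1}W^-(s),\qquad b=x^{-1}W^+(s),\qquad g=\tilde G(s)/G_0,\qquad h=G(s)/G_0 .
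\]
Lines \eqref{eq:R1}--\eqref{eq:R3} restate some of the Baseilhac--Shigechi relations \cite{basnc}, and \eqref{eq:det} says that $\mathcal Z^\vee(t)$ maps to $1$. By \eqref{eq:R1} and \eqref{eq:R2},
\begin{equation}\label{eq:normal}
s\,\OO\subseteq\OO[x]\,g+\OO[x]\,h+\OO[x]\,u+\OO[x]\,v\qquad\quad s\in\{g,h,u,v\}.
\end{equation}

The next two lemmas are forms of results in \cite{BK,LuWang,ace2}. We derive them in the form that we need. Let $\theta=\kappa^{-1}[g_1,\,\cdot\,]$. Since $1,z$ is a basis for $\C[z^{\pm1}]$ over $\C[z^{-1}-z]$, there is a unique linear map $E:\C[z^{\pm1}]\to\OO$ such that
\[
E(1)=A,\qquad E(z)=B,\qquad E\big((z^{-1}-z)\varphi\big)=\theta E(\varphi).
\]
Define $E_2:\C[z^{\pm1},w^{\pm1}]\to\OO$ by $E_2(\varphi(z)\psi(w))=E(\varphi)E(\psi)$. We apply these maps to series coefficientwise. Abbreviate
\[
z^+=\br{qz},\qquad z^-=\br{z/q},\qquad \rho=w^+-z^-=(qw-q^{-1}z)(1-z^{-1}w^{-1}).
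\]

\begin{lemma}\label{lem:E1}
We have
\begin{gather}
a=E\Big(\frac1{x-z^-}\Big)g,\qquad b=E\Big(\frac z{x-z^-}\Big)g,\qquad gE(\varphi)=E\Big(\varphi\,\frac{x-z^+}{x-z^-}\Big)g,\label{eq:E1}\\
\kappa(h-g)=E_2\Big(\frac{w-z}{x-w^-}+\frac{z\rho}{(x-z^-)(x-w^-)}\Big)g,\label{eq:hg}\\
p(t)=E\Big(\frac1{t-z^{-1}}\Big)g(\br{qt}).\label{eq:p}
\end{gather}
\end{lemma}
\begin{proof}
Put $\alpha=ag^{-1}$ and $\beta=bg^{-1}$. By \eqref{eq:R3}, $gAg^{-1}=A+\kappa\theta\alpha$ and $gBg^{-1}=B+\kappa\theta\beta$. So \eqref{eq:R1} gives
\[
x\alpha=A+q\theta\alpha+[2]\beta,\qquad\qquad x\beta=B-q^{-1}\theta\beta+[2]\alpha .
\]
These equations determine $\alpha,\beta$ recursively, and they are satisfied by $E(1/(x-z^-))$, $E(z/(x-z^-))$. This gives the first two formulas in \eqref{eq:E1}. The third follows for $\varphi=1,z$, and then for all $\varphi$ because conjugation by $g$ commutes with $\theta$. To get \eqref{eq:hg}, expand $[A,b]$ using \eqref{eq:E1}. To get \eqref{eq:p}, use \eqref{eq:E1} and \eqref{eq:id1}.
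\end{proof}

\begin{lemma}\label{lem:E2}
Let $s\in\C[z^{\pm1},w^{\pm1}]$ be symmetric. Then $E_2(\rho s)=0$, and $E_2((qw-q^{-1}z)s)$ is a polynomial in the $g_n$. Moreover
\begin{equation}\label{eq:E2}
E_2\Big(\frac{qw-q^{-1}z}{\br t-z-w}\Big)=\kappa\Big(\frac1{g(\br{qt})\,g(\br{t/q})}-1\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be the space of symmetric $s$ with $E_2(\rho s)=0$. By \eqref{eq:E1}, the relation $[a(x),a(x')]=0$ says that $S$ contains the coefficients of
\[
\big((x-z^-)(x-w^-)(x'-z^-)(x'-w^-)\big)^{-1}.
\]
These span the symmetric polynomials in $z^-,w^-$. The relation $[b(x),b(x')]=0$ gives the same elements times $zw$. Applying $\theta$, we see that $S$ is closed under multiplication by $\mu=z^{-1}+w^{-1}-z-w$. So $S\supseteq R+zwR$, where $R=\C[\mu,z^-+w^-,z^-w^-]$. The algebra $R$ contains $z+w$ and $z^{-1}+w^{-1}$, and hence $\br{zw/q^2}$. Therefore $S$ contains all symmetric Laurent polynomials.

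Now put $x=\br{t/q}$. By \eqref{eq:p}, \eqref{eq:E1} and \eqref{eq:id1},
\[
p(t^{-1})p(t)=E_2\Big(\frac{(q-q^{-1}tz)(q^{-1}-qw/t)}{(x-z^-)(x-w^-)}\Big)g(\br{t/q})\,g(\br{qt}).
\]
Insert this and \eqref{eq:hg} into \eqref{eq:det}. We find that the right-hand side of \eqref{eq:E2} equals
\[
E_2\Big((qw-q^{-1}z)\,\frac{\br{t/q^2}-z^{-1}-w^{-1}}{(x-z^-)(x-w^-)}\Big).
\]
By \eqref{eq:id2} the fraction is congruent to $(\br t-z-w)^{-1}$ modulo $zw-1$. This gives \eqref{eq:E2}. The remaining assertion follows, since $s$ is congruent modulo $zw-1$ to a polynomial in $z+w$.
\end{proof}

\section{The matrix $K(t)$ and the algebra $\OO_\Delta$}

The following matrix is a version of the $K$-operator in \cite{basnc,BG}:
\begin{equation}\label{eq:K}
K(t)=\begin{pmatrix}u+tv&-(t-t^{-1})g\\(t-t^{-1})h&u+t^{-1}v\end{pmatrix}\qquad\text{at }x=\br{qt}.
\end{equation}
Its $(2,2)$-entry is $(t-t^{-1})p(t)$. Comparing entries, we see that the eight relations in \eqref{eq:R1}, \eqref{eq:R2} are equivalent to
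\begin{equation}\label{eq:int}
K(t)A_t=A_{1/t}K(t),\qquad\qquad K(t)B_t=B_{1/t}K(t).
\end{equation}

\begin{lemma}\label{lem:K}
We have $K(t^{-1})K(t)=K(t)K(t^{-1})=(t-t^{-1})^2$. For an $\OO$-module $X$, every solution of \eqref{eq:int} with entries in $\End(X)((t))$ is $K(t)$ times an element of $\End_\OO(X)((t))$.
\end{lemma}
\begin{proof}
The matrix $T=K(t^{-1})K(t)$ commutes with $A_t,B_t$, and $T_{22}=(t-t^{-1})^2$ by \eqref{eq:det}. The $(2,2)$-entries of the two commutators give $tT_{12}+t^{-1}T_{21}=0=T_{12}+T_{21}$. So $T$ is diagonal, and the $(1,2)$-entries give $T_{11}=T_{22}$. The lowest coefficient of $K(t)$ is invertible, so the other product has the same value.

Write a nonzero solution in the form \eqref{eq:K}, using series $g^\sharp,h^\sharp,u^\sharp,v^\sharp$ in $t$. These satisfy \eqref{eq:R1}, \eqref{eq:R2}. Let $t^n$ be the lowest power that occurs in $g^\sharp$ or $h^\sharp$. By \eqref{eq:R1} no lower power occurs in $u^\sharp,v^\sharp$. By \eqref{eq:R2} the series $g^\sharp,h^\sharp$ have the same coefficient $\phi$ at $t^n$, and by \eqref{eq:R1} it commutes with $A,B$. Subtract $\phi t^nK(t)$ and repeat.
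\end{proof}

\begin{definition}
Let $\Delta$ have rank $N$. Since $q^n+q^{-n}\ne0$ for all $n$, there is a unique monic $f_\Delta\in\C((x^{-1}))$ such that
\begin{equation}\label{eq:f}
(t-t^{-1})^2f_\Delta(\br{qt})f_\Delta(\br{t/q})=\Delta(\br t).
\end{equation}
It has degree $N$. Let $\OO_\Delta$ be the quotient of $\OO$ by the ideal generated by the coefficients of the negative powers of $x$ in $f_\Delta g$. An $\OO$-module has {\it type} $\Delta$ if it factors through $\OO_\Delta$.
\end{definition}

\noindent Over $\OO_\Delta$, write $\bg,\bh,\bu,\bv$ for $f_\Delta$ times $g,h,u,v$. By \eqref{eq:R1} and \eqref{eq:R2} all four are polynomials. So $\bK(t)=f_\Delta(\br{qt})K(t)$ is a Laurent polynomial. For $X$ of type $\Delta$ and nonzero $z\in\C$ we get an $\OO$-module homomorphism $\bK(z):V_z\otimes X\to V_{1/z}\otimes X$, and
\begin{equation}\label{eq:unit}
\bK(z^{-1})\bK(z)=\Delta(\br z).
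\end{equation}
The matrix $\bK(\epsilon)$ is $C_\epsilon$ times the identity, where $C_\epsilon=(\bu+\epsilon\bv)(\epsilon[2])$. By \eqref{eq:int} and \eqref{eq:unit}, $C_\epsilon$ is central in $\OO_\Delta$ and $C_\epsilon^2=\Delta(2\epsilon)$. Let $\OO_{\Delta,c}$ be the quotient of $\OO_\Delta$ by the relations $C_\epsilon=c_\epsilon$. Its modules are said to have {\it type} $(\Delta,c)$.

\begin{lemma}\label{lem:type}
Let $X$ be a nonzero $\OO$-module.
\begin{enumerate}
\item[\rm(i)] If $f\in\C((x^{-1}))$ is monic and $fg$ acts on $X$ as a polynomial, then $f=f_\Delta$ for some $\Delta$.
\item[\rm(ii)] If $X$ has type $\Delta$ and $\bg(\br y)X=0$, then $X$ has type $\Delta/\big((x-\br{qy})(x-\br{y/q})\big)$.
\item[\rm(iii)] If $X$ has some type, then it has a unique type $\Delta$ such that $\bg(\lambda)X\neq0$ for all $\lambda\in\C$. We call this type minimal. Every $f$ as in {\rm(i)} lies in $\C[x]f_\Delta$.
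\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix $f(\br{qt})K(t)$ acts on $X$ as a Laurent polynomial. So by Lemma \ref{lem:K}, $(t-t^{-1})^2f(\br{qt})f(\br{t/q})$ is a Laurent polynomial that is invariant under $t\mapsto t^{-1}$. Its lowest term is $t^{-2\deg f-2}$, and $\deg f\geq0$.

(ii) Apply (i) to $f_\Delta/(x-\br y)$ and use \eqref{eq:id2}.

(iii) The series $f$ such that $fg$ is a polynomial on $X$ form a $\C[x]$-module. Its nonzero elements have nonnegative degree. So it is generated by its monic element of least degree, and the assertions follow.
\end{proof}

\begin{lemma}\label{lem:noeth}
The algebra $\OO_\Delta$ is Noetherian.
\end{lemma}
\begin{proof}
We use the filtration $\{\OO_n\}$ by word length from \cite{pospart}. By \eqref{eq:E2}, $g_1=-[A,B]_q/(\kappa[2])$ lies in $\OO_2$. So $E(z^r)\in\OO_{|2r-1|}$ for $r\geq0$. The coefficient of $t^n$ in \eqref{eq:E2} now shows by induction that $g_n\in\OO_{2n}$.

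Let $\bg_j,\bh_j,\bu_j,\bv_j$ be the coefficients of $x^{N-j}$ in $\bg,\bh,\bu,\bv$. By \eqref{eq:R1} and \eqref{eq:R2} they have filtration degree at most $2j,2j,2j+1,2j+1$. Take their images in these degrees of the associated graded algebra of $\OO_\Delta$. By the same relations, each term of
\[
\bu_N,\ \bv_N,\ \bg_N,\ \bh_N,\ \bu_{N-1},\ \ldots,\ \bg_1,\ \bh_1,\ \bu_0=A,\ \bv_0=B
\]
is normal modulo the earlier terms. A graded algebra is Noetherian if its quotient by a homogeneous normal element of positive degree is Noetherian \cite[Lemma~8.2]{ATV}. So the associated graded algebra is Noetherian, and hence so is $\OO_\Delta$.
\end{proof}

\begin{note}
For $N=0$ we have $C_\epsilon=A+\epsilon B$, so $\OO_{\Delta,c}=\C$. For $N=1$ write $\bg=x+C$. Then in $\OO_{\Delta,c}$ each of
\[
[2]A+\kappa^{-1}[B,C]_q,\qquad[2]B+\kappa^{-1}[C,A]_q,\qquad[2]C+\kappa^{-1}[A,B]_q
\]
is a scalar. These are the Askey--Wilson relations \cite{uaw}.
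\end{note}

\section{Modules that are not faithful}

In this section we show that an irreducible $\OO$-module with nonzero annihilator has a type.

\begin{lemma}\label{lem:rat}
Let $\KK$ be a commutative algebra and $Y$ a module for $\OO\otimes\KK$. Suppose that $\xi\in Y$ satisfies $g\xi=\gamma\xi$ with $\gamma\in1+x^{-1}\KK[[x^{-1}]]$. Suppose that $F\in\KK[z^{\pm1}]$ satisfies $E(F\varphi)\xi=0$ for all $\varphi$. Define $D\in\KK[x]$ by $D(z^-)=F(z)F(q^2/z)$. Then $D^2\gamma^{-1}s\,\xi\in Y[x]$ for $s\in\{g,h,u,v\}$.
\end{lemma}
\begin{proof}
The map $G\mapsto E_2(G)\xi$ kills all multiples of $F(w)$. It also kills all multiples of $\rho F(z)$, by Lemma \ref{lem:E2} applied to $F(z)G(z,w)+F(w)G(w,z)$. The series $D(x)/(x-z^-)$ is congruent modulo $F(z)$ to a polynomial in $x$. Now use \eqref{eq:E1} and \eqref{eq:hg}.
\end{proof}

\noindent Let $\Gamma$ be the polynomial algebra in indeterminates $g_1,g_2,\ldots$. It maps to $\OO$ in the evident way. Put $\Lambda_n=\Gamma[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and define a linear map
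\[
E_n:\Lambda_n\to\OO,\qquad \varphi_1(z_1)\cdots\varphi_n(z_n)\,\phi\mapsto E(\varphi_1)\cdots E(\varphi_n)\,\phi\qquad(\phi\in\Gamma).
\]
By \eqref{eq:E1},
\begin{equation}\label{eq:En}
g\,E_n(\lambda)=E_n\Big(\lambda\,g\prod_{i=1}^n\frac{x-z_i^+}{x-z_i^-}\Big).
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $I$ be a nonzero ideal of $\OO$. Then for some $n\geq0$ the map $E_n$ sends a nonzero ideal of $\Lambda_n$ into $I$.
\end{lemma}
\begin{proof}
Let $s_i$ swap $z_i$ and $z_{i+1}$. The Demazure--Lusztig operators
\[
T_i=q-(qz_{i+1}-q^{-1}z_i)\,\frac{1-s_i}{z_{i+1}-z_i}
\]
give an action on $\Lambda_n$ of the Hecke algebra of $S_n$ \cite{lusztig}. That algebra is semisimple since $q$ is not a root of unity. Therefore
\begin{equation}\label{eq:hecke}
\Lambda_n=\Lambda_n^{S_n}+\sum_i(qz_{i+1}-q^{-1}z_i)\Lambda_n^{s_i}.
\end{equation}
By Lemma \ref{lem:E2} and \eqref{eq:En}, $E_n$ sends the sum over $i$ into $E_{n-2}(\Lambda_{n-2})$. So a nonzero element of $I$ can be written as $\sum_{j=0}^nE_j(\lambda_j)$, with each $\lambda_j$ symmetric and $\lambda_n\neq0$. If $n=0$ we are done, so assume $n\geq1$.

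Take commutators with the coefficients of $\log g$. By \eqref{eq:En} this multiplies each $\lambda_j$ by $\sum_{i\leq j}\varphi(z_i)$, where $\varphi$ is a nonzero multiple of $(z^+)^r-(z^-)^r$ with $r\geq1$. These $\varphi$ span the Laurent polynomials with $\varphi(z^{-1})=-\varphi(z)$. Let $\Pi$ be the algebra generated by the corresponding sums $\sum_{i=1}^n\varphi(z_i)$. Since $\varphi(1)=0$ we obtain
\begin{equation}\label{eq:Pi}
\sum_{j=0}^nE_j\big(\pi(z_1,\ldots,z_j,1,\ldots,1)\,\lambda_j\big)\in I\qquad\qquad\pi\in\Pi .
\end{equation}
Put $x_i=\br{z_i}$ and $\delta=\prod_i(z_i-z_i^{-1})\prod_{i<j}(x_i-x_j)^2$. For polynomials $\psi_1,\ldots,\psi_n$, the algebra $\Pi$ contains
\[
\det\Big(\sum_i(z_i-z_i^{-1})\psi_j(x_i)x_i^{l-1}\Big)_{j,l}=\delta\,\frac{\det(\psi_j(x_i))}{\det(x_i^{l-1})}.
\]
So $\Pi$ contains $\delta$ times every symmetric polynomial in the $x_i$. Those polynomials and $\Pi$ together generate all the power sums $\sum_iz_i^r$ with $r\in\Z$. Hence $\Pi$ contains $\delta$ times every symmetric Laurent polynomial.

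Since $\delta$ vanishes at $z_n=1$, line \eqref{eq:Pi} gives $E_n(\delta\lambda_n\Lambda_n^{S_n})\subseteq I$. The element $\delta\lambda_n$ is symmetric and divisible by each $z_iz_{i+1}-1$. So \eqref{eq:hecke} and Lemma \ref{lem:E2} give $E_n(\delta\lambda_n\Lambda_n)\subseteq I$.
\end{proof}

\begin{proposition}\label{prop:trunc}
Let $M$ be an irreducible $\OO$-module that is not faithful. Then $M$ has type $\Delta$ for some $\Delta$.
\end{proposition}
\begin{proof}
Let $I=\Ann M$, and let $J_n$ be the largest ideal of $\Lambda_n$ that $E_n$ sends into $I$. View $\Lambda_{n+1}=\Lambda_n[z^{\pm1}]$, with $z$ as the leftmost variable. We claim that there exist $n$, a prime ideal $\mathfrak p\supseteq J_n$ of $\Lambda_n$, and $F\in J_{n+1}$ that is nonzero modulo $\mathfrak p$.

If $J_0=0$, use Lemma \ref{lem:ideal} to find $n$ with $J_n=0\neq J_{n+1}$, and take $\mathfrak p=0$. Suppose $J_0\neq0$. Let $\sigma_z:\Gamma\to\Gamma[z^{\pm1}]$ be the homomorphism that sends $g\mapsto g\,(x-z^+)/(x-z^-)$. By \eqref{eq:En}, $\sigma_z(J_0)\subseteq J_1$. If the claim fails for $n=0$, then the proper ideal $\sqrt{J_0}$ is stable under $\sigma_\zeta$ for all nonzero $\zeta\in\C$. Use the coefficients of $\log g$ as coordinates. Then the $\sigma_\zeta$ are translations, and in any finite set of coordinates the translation vectors span the whole space. A nonzero element of $\sqrt{J_0}$ of least degree is fixed by all the $\sigma_\zeta$, and so it is constant. This contradiction proves the claim.

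Apply Lemma \ref{lem:rat} with $\KK=\Lambda_n$, $Y={\rm Hom}_\C(\Lambda_n,\OO/I)$ and $\xi=E_n \bmod I$. The annihilator of $\xi$ in $\KK$ is $J_n$. Since $D^2$ is nonzero modulo $\mathfrak p$, the series $D^2\gamma^{-1}\xi$ is nonzero. Evaluate it at a suitable element of $\Lambda_n$, and apply the result to a suitable vector of $M$. This shows that
\[
\mathcal Y=\big\{y\in M((x^{-1}))\;\big|\;sy\in M[x]\text{ for }s=g,h,u,v\big\}
\]
is nonzero. By \eqref{eq:normal}, $\mathcal Y$ is an $\OO$-module. Its nonzero elements have nonnegative degree; let $N$ be the least degree that occurs. The coefficient of $x^N$ gives an $\OO$-module isomorphism from $\{y\in\mathcal Y\,|\,\deg y\leq N\}$ to $M$. Each coefficient of the inverse map is an endomorphism of $M$, hence a scalar. So $fM\subseteq\mathcal Y$ for some monic $f\in\C((x^{-1}))$. Now use Lemma \ref{lem:type}(i).
\end{proof}

\section{Tensoring with an evaluation module}

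Let $W$ be an evaluation module with parameters $m,\omega$. Choose $\ell\in\End(W)$ with $\ell^2=k$ and $\ell e^\pm=q^{\pm1}e^\pm\ell$. Define
\[
L(t)=\begin{pmatrix}qt\ell-m\ell^{-1}&\kappa m\,e^-\ell\\ \kappa t\,e^+\ell^{-1}&qt\ell^{-1}-m\ell\end{pmatrix},\quad
\bar L(t)=\begin{pmatrix}qm\ell-t\ell^{-1}&\kappa m\,e^-\ell\\ \kappa t\,e^+\ell^{-1}&qm\ell^{-1}-t\ell\end{pmatrix}.
\]
These are the usual $L$-operators, with rows and columns indexed by the basis of $V_t$. A direct check on the Chevalley generators shows that
\[
L(t):V_t\otimes W\to W\otimes V_t,\qquad\qquad\bar L(t):W\otimes V_t\to V_t\otimes W
\]
are $U$-module homomorphisms. The element $\kappa^2e^+e^-+q^{-1}k+qk^{-1}$ acts on $W$ as $\br\omega$, and this gives
\begin{equation}\label{eq:LL}
\bar L(t)L(t)=L(t)\bar L(t)=-q(t-m\omega)(t-m/\omega).
\end{equation}

\begin{proposition}\label{prop:dress}
{\rm(Compare \cite{skl,BK05}.)} If $X$ has type $\Delta$, then $W\otimes X$ has type $\Delta\Delta_W$. Marking its operators with a prime, we have
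\begin{align}
\bK'(t)&=(qm)^{-1}\bar L(t^{-1})\,\bK(t)\,L(t),\qquad\qquad C'_\epsilon=c_\epsilon(W)C_\epsilon,\label{eq:dress}\\
\bg'&=(x-\br{mk})\otimes\bg-\kappa e^-\otimes\bu-\frac{\kappa m}q\,e^-k\otimes\bv-\frac{\kappa^2m}{q^2}(e^-)^2k\otimes\bh .\label{eq:gprime}
\end{align}
\end{proposition}
\begin{proof}
Define $\bK'(t)$ and $\bg'$ by these formulas. Matrix multiplication shows that the $(1,2)$-entry of $\bK'(t)$ is $-(t-t^{-1})\bg'(\br{qt})$. By construction $\bK'(t)$ solves \eqref{eq:int} for $W\otimes X$. So by Lemma \ref{lem:K} it equals $f(\br{qt})K(t)$, where $f=\bg'g^{-1}$ is monic with coefficients in $\End_\OO(W\otimes X)$. By \eqref{eq:unit} and \eqref{eq:LL}, $\bK'(t^{-1})\bK'(t)=(\Delta\Delta_W)(\br t)$. So $f$ solves \eqref{eq:f} for $\Delta\Delta_W$. Solving recursively, we get $f=f_{\Delta\Delta_W}$. The formula for $C'_\epsilon$ follows from \eqref{eq:LL}.
\end{proof}

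\noindent For $W=V_z$, lines \eqref{eq:gprime} and \eqref{eq:K} give
\begin{equation}\label{eq:corner}
\bg'(\br{qz})=-\kappa\,e_{21}\bK(z),\qquad\qquad\bg'(\br{z/q})=-\kappa\,\bK(z^{-1})e_{21}.
\end{equation}

\begin{lemma}\label{lem:translate}
Let $X$ have type $\Delta$.
\begin{enumerate}
\item[\rm(i)] If $\Delta(\br z)\neq0$, then $V_z\otimes X\cong V_{1/z}\otimes X$.
\item[\rm(ii)] If $\Delta(\br z)=0$, put $\Delta^\pm=\Delta\cdot(x-\br{q^{\pm2}z})/(x-\br z)$. Then the submodule $\ker\bK(z)$ of $V_z\otimes X$ has type $\Delta^-$, and the quotient has type $\Delta^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:unit}. In case (ii), lines \eqref{eq:corner} and \eqref{eq:unit} show that $\bg'(\br{qz})$ kills the submodule and $\bg'(\br{z/q})$ kills the quotient. Now use Lemma \ref{lem:type}(ii).
\end{proof}

\begin{definition}
Let $\Gamma_N$ be the coordinate ring of the space of monic polynomials of degree $N$. For $\Delta$ of rank $N$, it maps to $\OO_\Delta$ through the coefficients of $\bg$, and its image equals the image of $\Gamma$. The {\it support} of a module $X$ of type $\Delta$ is the zero set of the annihilator of $X$ in $\Gamma_N$. We call $X$ {\it full} if this annihilator is zero.
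\end{definition}

\begin{lemma}\label{lem:supp}
The support of $W\otimes X$ contains $(x-\br y)\gamma$ for all sites $y$ of $W$ and all $\gamma$ in the support of $X$. If $\dim W<\infty$, it contains nothing else.
\end{lemma}
\begin{proof}
By \eqref{eq:gprime}, $\bg'$ is triangular with diagonal entries $(x-\br y)\bg$.
\end{proof}

\section{A surjectivity theorem}\label{sec:surj}

The next lemma exploits the coincidence of two spectral parameters in \eqref{eq:corner}. A similar device is used for $R$-matrices in \cite{KKKO}. A dot denotes the derivative in $t$.

\begin{lemma}\label{lem:gen}
Let $R$ be a quotient of $\OO_\Delta$, and let $\mathcal I$ be the subalgebra of $\Mat_2(R)$ generated by $A_z,B_z$. Then the following hold for all $T\in\Mat_2(R)$.
\begin{enumerate}
\item[\rm(i)] If $z^2\neq q^{-4}$, then $T\bK(z)\in\mathcal I$.
\item[\rm(ii)] If $z^2\neq q^4$, then $\bK(z^{-1})T\in\mathcal I$.
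\item[\rm(iii)] If $z=\epsilon$ and $\bK(\epsilon)=0$, then $T\dot\bK(\epsilon)+\dot\bK(\epsilon)T\in\mathcal I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mathcal N$ be the space of all $T$ with $T\bK(z)\in\mathcal I$. By \eqref{eq:int} it is closed under left multiplication by $A_z,B_z$ and right multiplication by $A_{1/z},B_z$. By \eqref{eq:corner} it contains $e_{21}$. So it contains
\begin{align*}
q^{-1}A_ze_{21}-qe_{21}A_{1/z}&=\kappa\,{\rm diag}(-q^{-1}z^{-1},\,qz),\\
qB_ze_{21}-q^{-1}e_{21}B_z&=\kappa\,{\rm diag}(-q,\,q^{-1}).
\end{align*}
These are linearly independent since $z^2\neq q^{-4}$. So $\mathcal N$ contains $e_{11}$, $e_{22}$ and $[B_z,e_{11}]=\kappa(e_{12}+e_{21})$. Multiplying repeatedly on the left by $A_z,B_z$, we get $\mathcal N=\Mat_2(R)$.

(ii) Use the same argument with $z$ and $z^{-1}$ interchanged.

(iii) Subtract the two equations in \eqref{eq:corner}, and differentiate with respect to $z$ at $z=\epsilon$. This gives
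\[
2\,\frac{d\bg'}{dx}(\epsilon[2])=-e_{21}\dot\bK(\epsilon)-\dot\bK(\epsilon)e_{21}.
\]
So the assertion holds for $T=e_{21}$. By \eqref{eq:int} and $\bK(\epsilon)=0$, the matrix $\dot\bK(\epsilon)$ commutes with $A_\epsilon,B_\epsilon$. Now argue as in (i).
\end{proof}

\begin{theorem}\label{thm:surj}
If $V$ is admissible for $\Delta$, then the homomorphism $\OO\to\End(V)\otimes\OO_\Delta$ is surjective.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:dress} and induction on the number of factors, we may assume $V=W_d(m)$. Put $R=\OO_\Delta$. For $z$ in the string of $V$, the matrices $\bK(z^{\pm1})$ are invertible by \eqref{eq:unit}. So the case $d=1$ follows from Lemma \ref{lem:gen}(i) or (ii).

Let $d\geq2$ and use induction on $d$. Let $\mu$ and $\nu=q^{2d+2}\mu$ be the lower and upper ends of $V$. At least one of the following holds:
\[
\text{(a)}\quad\nu^2\neq1\text{ and }\mu\nu\neq q^2;\qquad\qquad\text{(b)}\quad\mu^2\neq1\text{ and }\mu\nu\neq q^{-2}.
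\]
In case (a) put $z=q^{-2}\nu$ and $W=W_{d-1}(m/q)$, so that $z$ is the upper end of $W$. In case (b) put $z=q^2\mu$ and $W=W_{d-1}(mq)$, so that $z$ is the lower end of $W$. In both cases $z$ is in the string of $V$, and the other end of $W$ is not $z^{-1}$.

By induction $R'=\End(W)\otimes R$ is a quotient of $\OO_{\Delta\Delta_W}$. So Lemma \ref{lem:gen} applies to $R'$ and $\bK'$, and $\mathcal I$ is the image of $\OO$ in $\End(V_z\otimes W)\otimes R$. Let $L,\bar L$ belong to $W$. The maps $L(z),\bar L(z)$ are nonzero and have product zero. So by Lemma \ref{lem:CP}(i),
\[
Z=\ker L(z)={\rm im}\,\bar L(z)
\]
is a $U$-submodule of $V_z\otimes W$, and one of $Z$, $(V_z\otimes W)/Z$ is isomorphic to $V$. By the formula for $L$, the vector with $k$-eigenvalue $q^d$ lies in $Z$ exactly when $z$ is the lower end. So $V$ is the quotient in case (a), and $V\cong Z$ in case (b).

First suppose $z\neq\pm1$. Then $L(z^{-1}),\bar L(z^{-1})$ are invertible by \eqref{eq:LL}. In case (a), Lemma \ref{lem:gen}(i) and \eqref{eq:dress} show that $\mathcal I$ contains $\Mat_2(R')L(z)$. This consists of all the elements that kill $Z\otimes R$, and these induce all of $\End(V)\otimes R$. In case (b), Lemma \ref{lem:gen}(ii) shows that $\mathcal I$ contains $\bar L(z)\Mat_2(R')$. This consists of all the elements with image in $Z\otimes R$, and again these induce all of $\End(V)\otimes R$.

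Now suppose $z=\epsilon$. By \eqref{eq:dress}, $\bK'(\epsilon)=0$, and up to a nonzero scalar
\[
\dot\bK'(\epsilon)=C_\epsilon\big(\bar L\dot L-\dot{\bar L}L\big)+\bar L\,\dot\bK\,L\qquad\text{at }t=\epsilon .
\]
The two ends of $W$ are distinct, so by \eqref{eq:LL} the sum $\bar L\dot L+\dot{\bar L}L$ is a nonzero scalar $\lambda$ at $t=\epsilon$. Hence the displayed operator acts as $\lambda C_\epsilon$ on $Z\otimes R$ and as $-\lambda C_\epsilon$ on the quotient. The central element $C_\epsilon$ is invertible, since $\epsilon$ is in the string of $V$. Apply Lemma \ref{lem:gen}(iii) to the elements $T$ that preserve $Z\otimes R$. The resulting elements of $\mathcal I$ induce $\pm2\lambda C_\epsilon T$ on $V\otimes R$. These exhaust $\End(V)\otimes R$.
\end{proof}

\begin{corollary}\label{cor:morita}
Let $V$ be admissible for $\Delta$, and let $X$ have type $\Delta$. Then every submodule of $V\otimes X$ has the form $V\otimes X'$ for a submodule $X'$ of $X$. Moreover $V\otimes X$ determines $X$ up to isomorphism, and $\Ann(V\otimes X)$ determines $\Ann X$.
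\end{corollary}

\section{Weight vectors}

Let $\Delta$ have rank $N$, let $\KK\supseteq\C$ be a field, and let $Y$ be a module for $\OO_\Delta\otimes\KK$. A nonzero $\xi\in Y$ has {\it weight} $\gamma\in\KK[x]$ if $\bg\xi=\gamma\xi$. We will move the roots of $\gamma$ one at a time, as in Sklyanin's separation of variables \cite{sov}. By \eqref{eq:p}, a vector $\xi$ of weight $\gamma$ satisfies
\begin{equation}\label{eq:col}
\begin{split}
\bK(t)_{12}\,\xi&=-(t-t^{-1})\gamma(\br{qt})\,\xi,\\
\bK(t)_{22}\,\xi&=(t-t^{-1})\gamma(\br{qt})\,E\Big(\frac1{t-z^{-1}}\Big)\xi .
\end{split}
\end{equation}

\begin{lemma}\label{lem:HC}
In $\OO_\Delta$ the map $E_1$ kills all multiples of $\big((z^-)^2-[2]^2\big)\bg(z^-)$. For $r\in\OO_\Delta$ the right $\Gamma_N$-module $\Gamma_Nr\Gamma_N$ is finitely generated.
\end{lemma}
\begin{proof}
The series $(x^2-[2]^2)f_\Delta a=x\bu+[2]\bv$ is a polynomial, and likewise for $b$. The first assertion follows from \eqref{eq:E1}, because $\C[z^{\pm1}]=\C[z^-]+z\C[z^-]$. The extreme coefficients of the given Laurent polynomial are nonzero scalars. So the $\Gamma_N$-bimodule $E_1(\Lambda_1)$ is finitely generated on the right. The same holds for its powers, and their sum is $\OO_\Delta$.
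\end{proof}

\begin{lemma}\label{lem:move}
Let $\xi$ have weight $\gamma$, and suppose $\gamma(\br y)=0$ with $y\in\KK$. Assume that either {\rm(i)} $\Delta(\br{qy})\neq0$; or {\rm(ii)} $y=\epsilon$ and $\bg(2\epsilon)$ does not kill $\OO\xi$. Then $Y$ has a vector of weight $\gamma\cdot(x-\br{q^2y})/(x-\br y)$.
\end{lemma}
\begin{proof}
Let $F$ generate the ideal of those $G\in\KK[z^{\pm1}]$ such that $E(G\varphi)\xi=0$ for all $\varphi$. By Lemma \ref{lem:HC}, $F\neq0$. If $F(qy)=0$, then $E(F/(z-qy))\xi$ is nonzero, and by \eqref{eq:E1} it has the required weight. So suppose $F(qy)\neq0$.

In case (i), the rational function $E(1/(t-z^{-1}))\xi$ is regular at $t=(qy)^{-1}$. So both vectors in \eqref{eq:col} vanish there. This is impossible, since $\bK((qy)^{-1})$ is invertible.

In case (ii), the polynomial $D$ of Lemma \ref{lem:rat} has $D(2\epsilon)=F(q\epsilon)^2\neq0$. By that lemma, the values of $\bg,\bh,\bu,\bv$ at $x=2\epsilon$ all kill $\xi$. By \eqref{eq:normal} they kill $\OO\xi$, a contradiction.
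\end{proof}

\noindent Consider the equivalence relation on $\C$ generated by $\br z\sim\br{q^2z}$. Call $\Delta$ {\it reduced} if equivalent roots of $\Delta$ are equal, and each root that is equivalent to one of $\pm2,\pm[2]$ is equal to it.

\begin{proposition}\label{prop:full}
Let $X\neq0$ have reduced type $\Delta$. Suppose that no nonzero submodule of $X$ is killed by $\bg(2)$ or by $\bg(-2)$. Then $X$ is full.
\end{proposition}
\begin{proof}
Let $R=\OO/\Ann X$. Choose $\mathfrak p$ maximal among the annihilators of the nonzero elements of the right $\Gamma_N$-module $R$. Then $\mathfrak p$ is prime, and the left ideal $\mathfrak l=\{r\,|\,r\mathfrak p=0\}$ is nonzero and torsion-free over $\Gamma_N/\mathfrak p$. Let $\KK$ be an algebraically closed field containing $\Gamma_N/\mathfrak p$, and put $Y=\mathfrak l\otimes_{\Gamma_N}\KK$. By Lemma \ref{lem:HC} the left action of $\Gamma_N$ on $Y$ is locally finite over $\KK$. So $Y$ has a weight vector, of weight $\prod_{i=1}^N(x-\br{y_i})$ say.

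As an $\OO$-module, $Y$ is a directed union of direct sums of copies of $\mathfrak l$. Also $\mathfrak l$ embeds in a product of copies of $X$. So $\Ann X$ kills $Y$, and no nonzero $\OO$-submodule of $Y$ is killed by $\bg(2\epsilon)$.

Let $y\neq\pm1$ be a nonzero element of $\KK$. We claim that one of the progressions
\[
qy,\ q^3y,\ q^5y,\ \ldots\qquad\qquad q^{-1}y,\ q^{-3}y,\ q^{-5}y,\ \ldots
\]
contains no $z$ with $\Delta(\br z)=0$. Suppose that they contain such elements $z$ and $z'$. Since $\Delta$ is reduced, $\br z=\br{z'}$. So $zz'=1$ and $z\in\pm q^\Z$. As $\Delta$ is reduced, this forces $z=\epsilon q$, $z'=\epsilon/q$ and $y=\epsilon$. The claim follows.

By the claim and Lemma \ref{lem:move}(i), applied to $y$ or $y^{-1}$, a root $\br y$ of a weight can be moved through infinitely many values while the other roots stay fixed. The same holds for $y=\epsilon$, after one use of Lemma \ref{lem:move}(ii). The values depend only on $y$. So there are infinite sets $S_1,\ldots,S_N$ such that $\prod_i(x-\lambda_i)$ is a weight of $Y$ whenever $\lambda_i\in S_i$ for all $i$. These weights are Zariski dense. So $\Gamma_N$ acts faithfully on $Y$, and hence on $X$.
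\end{proof}

\section{The algebra $\DD(\Delta,c)$}\label{sec:D}

Let $\KK\supseteq\C$ be a field. Call a sequence $y=(y_1,\ldots,y_N)$ of nonzero elements of $\KK$ {\it generic} if no $y_iy_j$ lies in $q^\Z$, no $y_i/y_j$ with $i\neq j$ lies in $q^\Z$, and no $\br{q^ny_i}$ with $n\in\Z$ is a root of $\Delta$. Map $\Gamma_N\to\KK$ by evaluation at $\gamma=\prod_i(x-\br{y_i})$, and put
\[
\mathcal U(y)=\OO_{\Delta,c}\otimes_{\Gamma_N}\KK .
\]

\begin{lemma}\label{lem:U}
Suppose that $y$ is generic and $\mathcal U(y)\neq0$. Then $\mathcal U(y)$ is irreducible over $\OO\otimes\KK$, and it is full.
\end{lemma}
\begin{proof}
Let $\xi$ be any vector of weight $\gamma$. The Laurent polynomial $((z^-)^2-[2]^2)\gamma(z^-)$ has the simple roots $\pm1$, $\pm q^2$, $qy_i^{\pm1}$. So by Lemma \ref{lem:HC} we can write $E(\varphi)\xi=\sum_\zeta\varphi(\zeta)E_\zeta\xi$, where $\zeta$ runs through these roots. By \eqref{eq:E1}, $E_\zeta\xi$ is zero or has weight $\gamma\cdot(x-\zeta^+)/(x-\zeta^-)$.

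For $\zeta=\pm q^2$ this is not a polynomial, so $E_\zeta\xi=0$. Setting $t=\epsilon$ in \eqref{eq:col} gives $c_\epsilon\xi=2\gamma(\epsilon[2])E_\epsilon\xi$, so $E_\epsilon\xi\in\KK\xi$. Each of the remaining operators $E_\zeta$ multiplies one $y_i$ by $q^{\pm2}$. The new sequence is again generic, so these operators can be composed.

For such a $\zeta$, line \eqref{eq:col} shows that $\bK(\zeta^{-1})_{12}\xi=0$, and that $\bK(\zeta^{-1})_{22}\xi$ is a nonzero scalar times $E_\zeta\xi$. So by \eqref{eq:unit}, $E_{1/\zeta}E_\zeta\xi$ is a nonzero multiple of $\xi$. Next let $\zeta,\zeta'$ belong to different $y_i$. In the equation $E_2(\rho s)\xi=0$, choose $s$ to vanish on all the unordered pairs that occur except $\{\zeta,\zeta'\}$. We get
\[
\rho(\zeta,\zeta')E_\zeta E_{\zeta'}\xi+\rho(\zeta',\zeta)E_{\zeta'}E_\zeta\xi=0,
\]
and both coefficients are nonzero.

It follows that $\mathcal U(y)$ has a basis with one vector of weight $\prod_i(x-\br{q^{2n_i}y_i})$ for each $n\in\Z^N$, and that each basis vector generates $\mathcal U(y)$. These weights are distinct and Zariski dense.
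\end{proof}

\begin{proposition}\label{prop:unique}
There is at most one prime ideal $Q$ of $\OO_{\Delta,c}$ such that $\Gamma_N$ embeds in $\OO_{\Delta,c}/Q$.
\end{proposition}
\begin{proof}
Let the $y_i$ be indeterminates and put $\KK=\C(y_1,\ldots,y_N)$. Let $Q_0$ be the annihilator of $\mathcal U(y)$ in $\OO_{\Delta,c}$, and put $R=\OO_{\Delta,c}/Q$. Then $R\otimes_{\Gamma_N}\KK$ is a nonzero quotient of $\mathcal U(y)$. By Lemma \ref{lem:U} it equals $\mathcal U(y)$, so $Q\subseteq Q_0$.

Each $r\in Q_0/Q$ has $r\otimes1=0$, so it is killed on the right by a nonzero element of $\Gamma_N$. By Lemma \ref{lem:noeth} the left ideal $Q_0/Q$ is finitely generated. So $(Q_0/Q)\phi=0$ for some nonzero $\phi\in\Gamma_N$. Since $R$ is prime, $Q=Q_0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:D}.} Let $X$ be a standard module for $(\Delta,c)$. On $\C_{\alpha,\beta}$ we have $\bg=\bh=1$, $\bu=\alpha$, $\bv=\beta$. So $X$ has type $(\Delta,c)$ by Proposition \ref{prop:dress}, and $X$ is full by Lemma \ref{lem:supp}.

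On the basis $\eta_n=(e^+)^n\eta$ of a Verma module, each element of $U$ acts by a rule $\eta_n\mapsto\sum_j\psi_j(q^{2n})\eta_{n+j}$ with Laurent polynomials $\psi_j$. So the image of $U$ embeds in a quantum torus. A tensor product of quantum tori is a domain, so $\OO/\Ann X$ is a domain. By Proposition \ref{prop:unique}, $\Ann X$ depends only on $(\Delta,c)$. By Lemma \ref{lem:noeth}, $\DD(\Delta,c)$ is Noetherian.

We now know that $\Gamma_N$ embeds in $\OO_{\Delta,c}$. Write $\OO_{\Delta,c}$ as the union of a sequence of finitely generated right $\Gamma_N$-modules, each containing $1$ and the previous one. Each of them has a homomorphism to $\Gamma_N$ that is nonzero at $1$. Since $\C$ is uncountable, there is a generic $y\in\C^N$ at which none of these values vanishes. Then $1\otimes1\neq0$ in $\mathcal U(y)$. By Lemma \ref{lem:U} and Proposition \ref{prop:unique}, $\mathcal U(y)$ is a faithful irreducible $\DD(\Delta,c)$-module.\hfill$\square$

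\begin{corollary}\label{cor:full}
The full irreducible modules of type $(\Delta,c)$ are exactly the faithful irreducible $\DD(\Delta,c)$-modules. If $M_0$ is such a module and $W$ is an evaluation module, then $I(\Delta\Delta_W,\,c\,c(W))$ kills $W\otimes M_0$.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{prop:unique}. The ideal $\Ann(W\otimes M_0)$ is unchanged if we replace $M_0$ by a standard module $X$ for $(\Delta,c)$. The module $W\otimes X$ is a quotient of a standard module for $(\Delta\Delta_W,\,c\,c(W))$.
\end{proof}

\section{The primitive ideals of $\OO$}\label{sec:proof}

Let $M$ be an irreducible $\OO$-module that is not faithful. By a {\it realization} of $M$ we mean a module
\begin{equation}\label{eq:real}
V_{z_1}\otimes\cdots\otimes V_{z_r}\otimes X
\end{equation}
that has $M$ as a subquotient, together with a type $\Delta$ for $X$. Its {\it size} is $(N,r)$, where $N$ is the rank of $\Delta$. We order sizes lexicographically. Realizations exist by Proposition \ref{prop:trunc}.

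\begin{proposition}\label{prop:factor}
Let \eqref{eq:real} be a realization of $M$ of least size, and put $P=\prod_i(x-\br{z_i})$. Then $P$ is coprime to $\Delta$. If $V$ is admissible for $\Delta$ and $P_V=P$, then $M\cong V\otimes M_0$ for a full irreducible subquotient $M_0$ of $X$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:CP}(ii) we may permute the $z_i$. If $\Delta(\br{z_r})=0$, then Lemma \ref{lem:translate}(ii) gives a realization of size $(N,r-1)$. So $P$ is coprime to $\Delta$.

By Lemma \ref{lem:translate}(i) we may now invert any of the $z_i$. So we may assume that they list the strings of the factors of $V$. By Lemma \ref{lem:CP}(i), $V$ is a subquotient of $V_{z_1}\otimes\cdots\otimes V_{z_r}$ for a suitable order. It accounts for the eigenvalues $q^{\pm r}$ of $k_1$. So by Lemma \ref{lem:CP}(iii), each remaining composition factor occurs in a shorter product. By minimality, $M$ is a subquotient of $V\otimes X$. By Corollary \ref{cor:morita}, $M\cong V\otimes M_0$ for an irreducible subquotient $M_0$ of $X$.

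It remains to show that $M_0$ is full. Let $\mathcal S$ be the class of nonzero submodules of the modules $V'\otimes M_0$, where $V'$ is a tensor product of modules $V_z$. For such a submodule $X'$, the evaluation map $V'^*\otimes V'\to\C$ induces a surjection $V'^*\otimes X'\to M_0$. So by Lemma \ref{lem:CP}(iii) and the minimality of $N$, no member of $\mathcal S$ has a type of rank less than $N$. By Lemma \ref{lem:type}(ii),
\begin{equation}\label{eq:star}
\text{if $X'\in\mathcal S$ has a type of rank $N$, then $\bg(\lambda)X'\neq0$ for all $\lambda\in\C$.}
\end{equation}

Let $X'\in\mathcal S$ have a type $\Delta'$ of rank $N$, and let $\Delta'(\br z)=0$. We claim that $\bK(z)$ has nonzero kernel on $V_z\otimes X'$. Otherwise $\bK(z^{-1})=0$ by \eqref{eq:unit}. This is absurd for $z=\pm1$, and it contradicts \eqref{eq:star} for $z\neq\pm1$. By Lemma \ref{lem:translate}(ii) the kernel is a member of $\mathcal S$ whose type has $\br{q^{-2}z}$ in place of the root $\br z$. Using $z^{-1}$, we can move this root in the other direction.

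Starting from $M_0$, we thus reach some $X'\subseteq V'\otimes M_0$ that has a reduced type of rank $N$. By \eqref{eq:star} and Proposition \ref{prop:full}, $X'$ is full. So the image of $\Gamma$ in $\End(V'\otimes M_0)$ has Krull dimension at least $N$. By Lemma \ref{lem:supp}, the support of $M_0$ has dimension at least $N$. Thus $M_0$ is full.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $M_0$ be a full irreducible module of type $\Delta$, and let $V$ be admissible for $\Delta$. Then $\Ann(V\otimes M_0)$ determines $\Delta$ and $P_V$.
\end{proposition}
\begin{proof}
Write $V=W^{(1)}\otimes\cdots\otimes W^{(n)}$ and $\widetilde\Delta=\Delta\prod_l\Delta_{W^{(l)}}$.

We first show that $\widetilde\Delta$ is the minimal type of $V\otimes M_0$. The type $\Delta$ is minimal for $M_0$, since $M_0$ is full. Suppose that $W$ is one of the $W^{(l)}$, that the minimal type of $X$ is coprime to $P_W$, and that $\bg'(\lambda)$ kills $W\otimes X$. The diagonal of \eqref{eq:gprime} shows that $\lambda=\br y$ for every site $y$ of $W$. This forces $W=V_\epsilon$ and $\lambda=\br{q\epsilon}$. But then $\bK(\epsilon)$ is invertible, which contradicts \eqref{eq:corner}. So $\widetilde\Delta$ is minimal, by induction on $n$. Hence the annihilator determines $\widetilde\Delta$ and the corresponding support.

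Let $S_l$ be the set of values $\br y$ at the sites of $W^{(l)}$. By Lemma \ref{lem:supp}, each irreducible component of the support consists of the monic multiples, of degree $N+n$, of a polynomial $\prod_l(x-\lambda_l)$ with $\lambda_l\in S_l$. So the set of these polynomials is determined. For a finite set $S\subseteq\C$, the least number of roots that such a polynomial has in $S$ is the number of $l$ with $S_l\subseteq S$. By inclusion and exclusion, the multiset of the $S_l$ is determined.

Replacing $W_d(m)$ by $W_d(m^{-1})$ does not change $P_W$, $\Delta_W$ or the set $S_l$. Call $W^{(l)}$ {\it central} if $S_l$ contains one of $\pm2,\pm[2]$. The map $y\mapsto\br y$ is injective on any progression of ratio $q^2$ that avoids $\pm1,\pm q^{\pm1}$. So a factor that is not central is determined by $S_l$, up to the above replacement. For a central factor, we may take the ends to be $\epsilon q^{-i}$ and $\epsilon q^j$ with $0\le i\leq j$ and $i\equiv j\pmod 2$. Then $S_l$ determines $\epsilon$ and $j$.

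Delete from $\widetilde\Delta$ the roots that belong to the ends found so far. Fix $\epsilon$ and a parity, and consider the central factors with this sign and parity. Let $j_0$ be the largest $j$ among them. Consider the remaining roots $\br{\epsilon q^s}$ with $s\geq0$ of this parity. Each comes from one of the numbers $i\leq j_0$, or from $\Delta$. Since $\Delta$ is coprime to $P_V$, a root that comes from $\Delta$ has $s\geq j_0$, or else $s=0$ and every $i$ is $0$. So the numbers $i$ are the smallest of the remaining exponents $s$, and their multiset is determined.

This determines $\Delta$. It also determines $P_V$. Indeed for a central factor $W$, the polynomial $P_W$ is the product of one term that depends only on $\epsilon,i$ and one that depends only on $\epsilon,j$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.} The surjectivity in (i) follows from Theorem \ref{thm:surj}, and it implies (iii). Let $M_0$ be a faithful irreducible $\DD(\Delta,c)$-module. Then $V\otimes M_0$ is irreducible, and its annihilator is the kernel in (i). This kernel is nonzero. To see this, note that $V\otimes M_0$ has a type while the $\OO$-module $\OO$ does not, since there are full modules of every rank.

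Let $V'$ be another admissible module with $P_{V'}=P$, and put $M=V'\otimes M_0$. By Propositions \ref{prop:factor} and \ref{prop:recover}, the least size of a realization of $M$ is $(N,\deg P)$. The strings of $V'$ and the module $X=M_0$ give a realization of this size. So $M\cong V\otimes M_0$ by Proposition \ref{prop:factor}. This completes (i).

The elements $C_\epsilon$ act as scalars on an irreducible module of type $\Delta$. So by Proposition \ref{prop:factor} and Corollary \ref{cor:full}, every nonzero primitive ideal has the form $I(P,\Delta,c)$. By Proposition \ref{prop:recover} this ideal determines $P$ and $\Delta$. By Corollary \ref{cor:morita} it then determines $I(\Delta,c)$, and hence $c$.

Finally we show that $0$ is primitive. Take a standard module with $\alpha=\beta=0$, whose factors have lower ends $\mu_i$ and upper ends $\nu_i$. By \eqref{eq:gprime}, the vector $\eta\otimes\cdots\otimes\eta$ has weight $\prod_i(x-\br{q\mu_i})$. By \eqref{eq:f} and \eqref{eq:id2}, the series $g(\br{qt})g(\br{t/q})$ acts on it as
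\[
\prod_i\frac{\br t-\br{q^2\mu_i}}{\br t-\br{\nu_i}} .
\]
Such products approximate any series in $1+t\C[[t]]$ to any order. So for each $n$, any scalars occur as the joint eigenvalues of $g_1,\ldots,g_n$ on a vector in some $\OO$-module. Hence for every $\gamma=1+\sum_n\gamma_nx^{-n}$, the $g_n-\gamma_n$ generate a proper left ideal. So some irreducible module has a nonzero vector on which $g$ acts as $\gamma$. Choose $\gamma$ so that $\gamma(\br{qt})\gamma(\br{t/q})$ is not rational. By \eqref{eq:f} this module has no type, so by Proposition \ref{prop:trunc} it is faithful.\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thm:order}.} Let $V$ be admissible for $\Delta$ with $P_V=P$. Suppose that $W$ gives an arrow $(P,\Delta,c)\to(P',\Delta',c')$, and let $M_0'$ be a faithful irreducible $\DD(\Delta',c')$-module. The module $V\otimes W$ is admissible for $\Delta'$; here we omit $W$ if $\dim W=1$. So $V\otimes W\otimes M_0'$ has annihilator $I(P',\Delta',c')$. By Corollary \ref{cor:full} it is killed by $I(P,\Delta,c)$.

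Conversely, suppose $I(P,\Delta,c)\subseteq I(P',\Delta',c')$. By Theorem \ref{thm:main}(i), the larger ideal is the annihilator of $V\otimes M$ for an irreducible module $M$ of type $(\Delta,c)$. Write $M=V'\otimes M_0'$ as in Proposition \ref{prop:factor}. By the proof of Proposition \ref{prop:recover}, this factorization gives the minimal type of $M$. By Lemma \ref{lem:type}(iii), we pass from that type to $\Delta$ by multiplying $\bg$ by some factors $x-\br m$. By \eqref{eq:gprime}, this is the effect of tensoring with the trivial modules $W_0(m)$. Use these modules, and then the factors of $V'$ from left to right, to form a sequence of arrows that starts at $(P,\Delta,c)$. The module $V\otimes V'$ is admissible for the type of $M_0'$. So by Theorem \ref{thm:main}(ii), the sequence ends at $(P',\Delta',c')$.

For the last assertion, note that the stated divisors are the polynomials $\Delta_W$ with $\dim W<\infty$. Suppose that $\Delta$ has positive rank and has such a divisor. Choose $W$ of least dimension. Then $P_W$ is coprime to $\Delta/\Delta_W$, so $W$ gives an arrow that starts at $(P,\Delta,c)$. In all other cases no arrow starts there.\hfill$\square$

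\section{Directions for future research}

\begin{problem}
Classify the primitive ideals of the algebra $\square_q$ from \cite{pospart}, and describe their preimages under the embeddings $\OO\to\square_q$ given there.
\end{problem}

\begin{problem}
Determine when two algebras $\DD(\Delta,c)$ are isomorphic, and when they are Morita equivalent.
\end{problem}

\begin{problem}
Find an analog of Theorem \ref{thm:main} for the other quantum symmetric pairs of affine type.
\end{problem}

\end{document}
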